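\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\e}{\varepsilon}
\newcommand{\cD}{\overline{D}}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Least growth of common hypercyclic functions]{The least growth of common hypercyclic entire functions for families of translation operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given complex numbers $\la_n\to\infty$, consider the entire functions $f$ whose translates $f(z+\la_nb)$, $n\ge1$, are dense in the space of entire functions for every $b\ne0$. We study how slowly such a function can grow. For a regularly distributed sequence with exponent of convergence $\rho\in(0,2]$, we prove that the least possible order is
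$$\max_{0\le t\le 2-\rho}\frac{2-\rho-t}{B(t)+1-t},$$
where $B$ is the universal integral means spectrum of bounded univalent functions. This order equals $1$ for $\la_n=n$. It is finite but larger than $p$ for $\la_n=n^p$, $p>1$. For $\la_n=e^{n^\beta}$, $0<\beta<1$, the order must be infinite, and the least growth is $\log\log M_f(r)\asymp\log^2r/\log\log r$.
\end{abstract}

\maketitle

\section{Introduction}

We write $\ch(\C)$ for the space of entire functions, with uniform convergence on compact sets, and $T_b$ for the translation $T_bf(z)=f(z+b)$. A function $f$ is \emph{hypercyclic} for a sequence $(S_n)$ of operators on $\ch(\C)$ if $\{S_nf:n\ge1\}$ is dense, and $HC(\{S_n\})$ is the set of these functions; see \cite{BM} for background. Birkhoff \cite{Bi} showed that $HC(\{T_n\})$ is not empty.

Throughout, $\La=(\la_n)$ is a sequence of non-zero complex numbers tending to infinity, and
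$$\cc(\La):=\bigcap_{b\in\C\setminus\{0\}}HC(\{T_{\la_nb}\})$$
is the set of its \emph{common} hypercyclic functions. Costakis and Sambarino \cite{CS} proved that $\cc(\La)\ne\emptyset$ for $\la_n=n$, and Costakis \cite{Co} asked about other sequences. Tsirivas \cite{Ts} obtained the same conclusion whenever $|\la_{n+1}/\la_n|\to1$. In the other direction, Costakis, Tsirivas and Vlachou \cite{CTV} showed that $\cc(\La)=\emptyset$ if $\liminf|\la_{n+1}/\la_n|>2$. For positive sequences Bayart \cite{Ba} replaced $2$ by $1$, and he extended the existence theorem to a large class of operator groups.

These results say that sparseness of $\La$ eventually destroys common hypercyclicity. They do not distinguish between $n$, $n^2$ and $e^{\sqrt n}$, and the functions they produce come with no growth estimate. Put $M_f(r)=\max_{|z|\le r}|f(z)|$, and recall that the order of $f$ is $\limsup_{r\to\infty}\log\log M_f(r)/\log r$.

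\smallskip
{\bf Question.} \emph{How slowly can a function in $\cc(\La)$ grow?}
\smallskip

For one translation, every transcendental rate of growth is possible \cite{DR}. Guo and Xie \cite{GX} extended this to countably many translations and showed that it fails for the family of all translations. We know of no published answer to the Question, even for $\la_n=n$.

The answer involves a classical quantity from conformal mapping, the \emph{universal integral means spectrum}
$$B(t):=\sup_\varphi\ \limsup_{r\to1^-}\frac{\log\int_0^{2\pi}|\varphi'(re^{i\theta})|^t\,d\theta}{\log\frac1{1-r}},$$
where $\varphi$ runs over the bounded univalent functions in the unit disk. The function $B$ is convex, $B(0)=0$, $B(t)\ge\max(0,t-1)$, and $B(t)>t-1$ for $0\le t<2$. We set
\begin{equation}\label{sigma}
\sigma(\rho):=\max_{0\le t\le2-\rho}\frac{2-\rho-t}{B(t)+1-t},\qquad 0<\rho\le2 .
\end{equation}

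We measure $\La$ by two exponents. Let $\La^*$ be the set of non-zero Gaussian integers at distance at most $1$ from some $\la_n$. Let $\nu(r)$ count the points of $\La^*$ of modulus at most $r$, and put
$$\rho(\La):=\limsup_{r\to\infty}\frac{\log\nu(r)}{\log r}\in[0,2].$$
For a separated sequence this is the exponent of convergence. Next, say that $\La$ is \emph{$(s,C_1)$-spread at $(y,\e)$} if its terms in the annulus $y\le|z|\le2y$ carry a probability measure that gives mass at most $C_1t^s$ to every disk of radius $ty$ with $t\ge\e$. Let $s(\La)$ be the supremum of those $s\geq0$ for which, with some fixed $C_1$, the sequence is $(s,C_1)$-spread at $(y,1/y)$ for arbitrarily large $y$. Disks of radius $1$ show that $s(\La)\le\rho(\La)$. We call $\La$ \emph{regular} if equality holds. Polynomial sequences, the powers $n^p$ with $p\geq 1$, and the primes are regular (Section \ref{ex}).

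\begin{thm}\label{A}
\begin{itemize}
\item[(i)] If $\rho(\La)>0$ and $f$ is an entire function of order less than $\sigma(\rho(\La))$, then $f\notin HC(\{T_{\la_nb}\})$ for almost every $b\in\C$.
\item[(ii)] If $s(\La)>0$, then $\cc(\La)$ contains a function of order at most $\sigma(s(\La))$.
\end{itemize}
In particular, if $\La$ is regular and $\rho(\La)>0$, then the least order of a function in $\cc(\La)$ exists and equals $\sigma(\rho(\La))$.
\end{thm}

Between polynomial and geometric sequences the order has to be infinite. Here the following theorem applies.

\begin{thm}\label{B}
There are absolute constants $c,C>0$ with these properties.
\begin{itemize}
\item[(i)] If $\rho(\La)=0$ and $\log\log M_f(r)\le c\log^2r/\log\nu(r)$ for all large $r$, then $f\notin HC(\{T_{\la_nb}\})$ for almost every $b\in\C$.
\item[(ii)] Suppose that $\ka(r)\to\infty$ and that, for large $r$, we have $\ka(r)\le\log r$ and both $\ka(r)$ and $\log^2r/\ka(r)$ are non-decreasing. If $|\la_{n+1}/\la_n|\le1+e^{-\ka(|\la_n|)}$ for large $n$, then some $f\in\cc(\La)$ satisfies $\log\log M_f(r)\le C\log^2r/\ka(r)$ for all large $r$.
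\end{itemize}
\end{thm}

\begin{cor}\label{Cor}
\begin{itemize}
\item[(i)] If $\la_n=n$, or if $\la_n$ is the $n$-th prime, then the least order in $\cc(\La)$ is $1$.
\item[(ii)] If $\la_n=n^p$ with $p>1$, then the least order in $\cc(\La)$ is $\sigma(1/p)$, and $p<\sigma(1/p)\le Cp$ with an absolute constant $C$.
\item[(iii)] If $\la_n=e^{n^\beta}$ with $0<\beta<1$, then
$$0<\inf_{f\in\cc(\La)}\ \limsup_{r\to\infty}\frac{\log\log M_f(r)}{\log^2r/\log\log r}<\infty .$$
\end{itemize}
\end{cor}

We have $\sigma(\rho)=2-\rho$ for $1\le\rho\le2$. For $\rho<1$ we cannot give a numerical value, because $B$ is unknown on $(0,2)$. This cannot be avoided: \eqref{sigma} is a transform of Legendre type, so the least orders for the sequences $n^p$ determine $B$ on $[0,2]$. Kraetzer's conjectured formula $B(t)=t^2/4$ would give $\sigma(1/p)=p$. The strict inequality in Corollary \ref{Cor}(ii) uses the bound $B(t)<t^2/4$, $0<t<2$, from the recent preprint of Binder, Ivrii, Prause and Smirnov \cite[Theorem 1.1]{BIPS}. Nothing else below depends on that preprint.

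A function in $\cc(\La)$ must be bounded and oscillate on many disks of fixed size, and its growth is governed by the harmonic measure of these disks. Section 2 counts the disks that can all have large harmonic measure. It rests on theorems of Makarov \cite{Ma} and of Binder, Makarov and Smirnov \cite{BMS}, and on the idea of fractal approximation from \cite{CJ}, \cite{Ma}. Section 3 moves the pieces of an extremal family of disks at random, so that the family meets \emph{every} dilate $b\La$ with $b$ in a small disk. That argument is inspired by the work of Shmerkin and Suomala \cite{SS} on intersections of random fractals. The scale $\log^2r$ in Theorem \ref{B} goes back to Jones and Makarov \cite{JM}. It also occurs for translation-invariant random entire functions \cite{BGLS}; see also \cite{Gl}.

\section{Some potential-theoretic lemmas for disks}

Open and closed disks are denoted by $D(z,r)$ and $\cD(z,r)$. The letters $c,C$ stand for positive constants that may change from line to line; they are absolute unless we say otherwise. A set is \emph{$t$-separated} if its points are at mutual distances at least $t$. The \emph{Green function} of a finite union of disjoint closed disks is that of its complement, with pole at infinity, extended by zero. Standard facts on harmonic measure can be found in \cite{GM}.

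\subsection{Accessible sets}

Let $A$ be a non-empty finite set such that the disks $D(a,4\de)$, $a\in A$, are pairwise disjoint and contained in $D(0,1)$. Let $h_A$ be the continuous function on $\cD(0,2)$ that equals $1$ on $|z|=2$, vanishes on the disks $\cD(a,\de)$, and is harmonic elsewhere. We call $A$ \emph{$(\de,\ga)$-accessible} if $h_A\ge\ga$ on all the circles $|z-a|=2\de$.

By the maximum principle, such a set has the following property.
\begin{itemize}
\item[$(*)$] If $v\ge0$ is continuous on $\cD(0,2)$, harmonic in $D(0,2)$ off the disks $\cD(a,\de)$, and at least $m$ on $|z|=2$, then $v\ge m\ga$ on the circles $|z-a|=2\de$.
\end{itemize}

\begin{lem}\label{comp}
Let $A$ be $(\de,\ga)$-accessible.
\begin{itemize}
\item[(i)] If $A_a$ is $(\de',\ga')$-accessible for each $a\in A$, then $\bigcup_{a\in A}(a+\de A_a)$ is $(\de\de',\ga\ga')$-accessible.
\item[(ii)] If $|\xi|\le1/2$ and $\de'\le1/8$, then $\{\xi\}$ is $(\de',\log2/\log(3/\de'))$-accessible, and $\xi+A/8$ is $(\de/8,\ga/5)$-accessible.
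\item[(iii)] If $\xi$ is uniformly distributed in $D(0,1/2)$, $|y|\le1/4$ and $0<\e\le\de/8$, then $\dist(y,\xi+A/8)\le\e$ with probability $4\e^2\,\#A$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The function $h$ of the new set dominates $h_A$, so it is at least $\ga$ on each circle $|z-a|=2\de$. Apply $(*)$ for $A_a$, rescaled to $D(a,2\de)$.

(ii) We have $h_{\{\xi\}}(z)\ge\log(|z-\xi|/\de')/\log(3/\de')$. The second assertion follows from (i), since $\log2/\log24>1/5$.

(iii) The event says that $\xi$ lies in one of the disks $\cD(y-a/8,\e)$, $a\in A$. These are disjoint and contained in $D(0,1/2)$.
\end{proof}

Next we record a uniform version of the Bernstein--Walsh theorem.

\begin{lem}\label{runge}
Let $\cD(z_i,3t_i)$, with $t_i\ge1$, be finitely many disjoint disks in $D(0,R_0)$. Suppose that the Green function $G$ of $\bigcup\cD(z_i,t_i)$ is at least $\ga$ on every circle $|z-z_i|=2t_i$. Let $\phi$ be holomorphic on $\bigcup D(z_i,3t_i)$ with $|\phi|\le1$. Then for every integer $m\ge1$ there is a polynomial $P$ of degree at most $m$ such that
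$$|P-\phi|\le CR_0^3e^{-m\ga}\quad\text{on }\ \bigcup\cD(z_i,t_i/2).$$
\end{lem}

\begin{proof}
Take a smooth $\chi$, compactly supported in $\bigcup D(z_i,3t_i)$ and equal to $1$ on $\bigcup D(z_i,2t_i)$, with $|\bar\partial\chi|\le C$. By the minimum principle, $G\ge\ga$ on the support of $\bar\partial\chi$. H\"ormander's theorem \cite[Theorem 4.4.2]{Ho}, with the subharmonic weight $2mG$, gives $v$ with $\bar\partial v=\phi\,\bar\partial\chi$ and
$$\int_\C\frac{|v|^2e^{-2mG}}{(1+|z|^2)^2}\le\int_\C|\phi\,\bar\partial\chi|^2e^{-2mG}\le CR_0^2e^{-2m\ga}.$$
The function $P=\chi\phi-v$ is entire. Since $G=\log|z|+O(1)$ at infinity, $P$ is a polynomial of degree at most $m$. In $D(z_i,t_i)$ we have $G=0$, and $v=\phi-P$ is holomorphic there. The mean value inequality on disks of radius $1/2$ finishes the proof.
\end{proof}

\subsection{Accessible sets with almost $\de^{-2}$ points}

The next two lemmas are versions of estimates of Jones and Makarov \cite{JM}. We prove them in the form that we need.

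\begin{lem}\label{corner}
Let $\de\le1/8$, $L=\log(1/\de)$ and $0<\ka\le L$. There is a $(\de,e^{-CL^2/\ka})$-accessible set with at least $ce^{-\ka}\de^{-2}$ points.
\end{lem}

\begin{proof}
Put $\theta=\ka/(8L)$ and $\ell_k=((1-\theta)/2)^k$. Start with the square of side $1$ centered at $0$. Replace each square of generation $k$ by its four corner squares of side $\ell_{k+1}$. Let $n$ be the last generation with $\ell_n\ge8\de$, and let $A$ be the set of centers of that generation. Then $n\le2L$ and $\ell_n\le20\de$, so
$$\#A=4^n=(1-\theta)^{2n}\ell_n^{-2}\ge e^{-\ka}(20\de)^{-2}.$$

For a square $Q$ of generation $k$, let $Q^+$ be the concentric square of side $(1+\theta)\ell_k$. Let $Q'$ be a child of $Q$. Join $\partial(Q')^+$ to $\partial Q^+$ by the diagonal segment that lies beyond the common corner of $Q$ and $Q'$. Together with $\partial(Q')^+$, this segment forms a connected set of length at most $C\ell_k$, at distance at least $\theta\ell_{k+1}/2$ from all squares of generation $k+1$. Harnack's inequality gives
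$$\min_{\partial(Q')^+}h_A\ge e^{-C/\theta}\min_{\partial Q^+}h_A .$$
Since $h_A\ge\log|z|/\log2$, we similarly get $h_A\ge e^{-C/\theta}$ on $\partial Q^+$ for the initial square. In generation $n$, passing from $\partial Q^+$ to the circle $|z-a|=2\de$ costs a constant factor. Hence $h_A\ge e^{-C(n+2)/\theta}\ge e^{-CL^2/\ka}$ on these circles.
\end{proof}

\begin{lem}\label{JM}
Let $M\ge L=\log(1/\de)$. A $(\de,e^{-M})$-accessible set $A$ has at most $C\de^{-2}e^{-cL^2/M}$ points.
\end{lem}

\begin{proof}
Divide $[-1,1]^2$ repeatedly into $16$ equal squares. Stop at the first generation $n$ whose side is at most $\de/2$; thus $n\asymp L$. We may assume that $n$ is large and $M\le n^2$, since otherwise the bound $\#A\le\de^{-2}$ suffices. We write $\ell(Q)$ for side length and $|Q|$ for area, and we ignore boundaries when computing areas. For each $a\in A$ select a square of generation $n$ containing $a$, and let $E$ be the union of the selected squares. The subharmonic function $u=h_A$ vanishes on $E$. We must show that $|E|\le Ce^{-cn^2/M}$.

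\smallskip
{\bf Step 1: full squares.} In generation $n$, put $H(Q)=\ell(Q)$ if $Q$ is selected and $H(Q)=0$ otherwise. In earlier generations put $H(Q)=\min(\ell(Q),\sum H(Q'))$, where $Q'$ runs over the children of $Q$. Call $Q$ \emph{full} if $H(Q)=\ell(Q)$.

If $Q$ is full, distribute a unit mass down from $Q$ in proportion to $H$, and uniformly inside the selected squares. This gives a probability measure on $E\cap Q$ with mass at most $Ct/\ell(Q)$ in each disk of radius $t$. Its Green potential in the concentric square $3Q$ is at most $C$ everywhere and at least $c$ on $Q$. By the maximum principle,
\begin{equation}\label{drop}
\max_Qu\le(1-c)\max_{3Q}u\qquad\text{if $Q$ is full and }3Q\subset[-1,1]^2 .
\end{equation}

Let $N_Q(z)$ count the non-full squares $P$ with $z\in P\subset Q$. Induction from generation $n$ upwards gives $\int_{E\cap Q}4^{N_Q}\le H(Q)\ell(Q)$. Indeed, for full $Q$ the integral is at most $\sum\ell(Q')^2=\ell(Q)^2$, and otherwise it is at most $4\sum H(Q')\ell(Q)/4$. Therefore the points of $E$ lying in at least $n/25$ non-full squares have area at most $Ce^{-cn}$.

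\smallskip
{\bf Step 2: porous squares.} A \emph{hole} is a non-full square with a full parent. The maximal full subsquares of a hole $P$ have sides adding up to $H(P)<\ell(P)$, so they cover at most a quarter of $P$. The uncovered parts of distinct holes are disjoint. Hence the holes inside any square $S$ of the grid have total area at most $\frac43|S|$.

Fix an integer $j\ge2$. Call $Q$ \emph{porous} if $\sum\ell(P)\ge\ell(Q)/8$, where the sum is over the holes $P\subset Q$ with $\ell(P)\ge4^{-j}\ell(Q)$. Then
$$\sum_{\text{porous }Q\subset S}|Q|\le8\sum_{\text{holes }P\subset S}\ell(P)\sum_{\substack{Q\supset P\\ \ell(Q)\le4^j\ell(P)}}\ell(Q)\le15\cdot4^j|S| .$$
So at most half of $S$ is covered by more than $30\cdot4^j$ porous subsquares. Iterating this, as in the John--Nirenberg lemma, we see that the points lying in at least $n/25$ porous squares have area at most $C\exp(-cn4^{-j})$.

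\smallskip
{\bf Step 3: the other squares.} Let $Q$ be full, not porous, and of generation at most $n-j$. The region between $\frac12Q$ and $\partial Q$ consists of $4^{j-1}$ concentric rings of squares of side $\ell'=4^{-j}\ell(Q)$. Every non-full square in these rings lies in a hole $P\subset Q$ with $\ell(P)\ge\ell'$. Such a hole contains squares of at most $\ell(P)/\ell'$ rings. So more than half of the rings consist of full squares only. Applying \eqref{drop} and the maximum principle to these rings, one after another and omitting the outermost ring, we get
\begin{equation}\label{drop2}
\max_{\frac12Q}u\le\exp(-c_14^j)\max_Qu
\end{equation}
with an absolute $c_1>0$.

Take the least $j\ge2$ with $c_14^j\ge100M/n$. Then $4^j\le CM/n$ and $j\le n/2$. Let $Q_k(z)$ be the square of generation $k$ containing $z$. With respect to normalized area, the events $z\in\frac12Q_k(z)$ are independent and have probability $1/4$. So, outside a set of area $Ce^{-cn}$, they occur for at least $n/10$ indices $k<n/2$.

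If $z\in E$, then $Q_{n-3}(z)$ meets a circle $|w-a|=2\de$, so the maximum of $u$ on $Q_{n-3}(z)$ is at least $e^{-M}$. Since $u\le1$, inequality \eqref{drop2} holds for $Q=Q_k(z)$ at no more than $n/100$ of the above indices. Hence $z$ lies in at least $n/25$ non-full squares or in at least $n/25$ porous squares. Steps 1 and 2 give $|E|\le Ce^{-cn}+Ce^{-cn^2/M}$. Since $M\ge cn$, the lemma follows.
\end{proof}

\subsection{Accessible sets and the integral means spectrum}

For $\al\ge0$ put
$$F(\al):=\min_{0\le t\le2}\big(t+\al(B(t)+1-t)\big).$$
This function is continuous and non-decreasing, and $F(\al)=\al$ for $\al\le1$. For a finite measure $\omega$ in the plane let
$$f^+_\omega(\al):=\dim_H\Big\{z:\liminf_{t\to0}\frac{\log\omega(D(z,t))}{\log t}\le\al\Big\}.$$
The Vitali covering lemma gives $f_\omega^+(\al)\le\al$. We use two published theorems.

\begin{itemize}
\item[(M)] (Makarov \cite{Ma}; see also \cite{BS}.) For $\al\ge1$, the supremum of $f^+_\omega(\al)$ over the harmonic measures of simply connected domains equals $F(\al)$.
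\item[(J)] (Binder, Makarov and Smirnov \cite{BMS}.) Let $Q$ be a polynomial of degree at least $2$ all of whose critical points escape to infinity, and let $\omega$ be the harmonic measure of its basin of infinity. For $\al\ge1$, $f^+_\omega(\al)$ does not exceed the supremum in (M).
\end{itemize}
Thus, in the setting of (J), $f_\omega^+(\al)\le F(\al)$ for all $\al>0$.

\begin{lem}\label{many}
If $0<d<F(\al)$, then for arbitrarily small $\de$ there is a $(\de,\de^\al)$-accessible set with at least $\de^{-d}$ points.
\end{lem}

\begin{proof}
{\bf Case I: $\al>1$.} Choose $1\le\al_1<\al_2<\al$ and $d<d_1<F(\al_1)$. By (M) there is a simply connected domain $\Omega$ with $f^+_\omega(\al_1)>d_1$. Let $G$ be its Green function, with pole at the base point of $\omega$, extended by zero. After an affine change of variable, the pole lies outside $\cD(0,2)$, and the part $X$ of the set defining $f_\omega^+(\al_1)$ that lies in $D(0,1/2)$ has dimension greater than $d_1$. In this proof constants may depend on these choices.

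Each $z\in X$ satisfies $\omega(D(z,\eta))\ge\eta^{\al_2}$ for infinitely many $\eta\in\{2^{-k}:k\geq1\}$. Hence, for arbitrarily small $\eta$, some $10\eta$-separated set of at least $\eta^{-d_1}$ points of $X$ satisfies this inequality; otherwise we would have $\dim_HX\le d_1$. Away from the pole, $G$ is subharmonic with Riesz measure $\omega$. So Jensen's formula gives
$$\eta^{\al_2}\log2\le\max_{\cD(a,2\eta)}G\le C$$
at each of these points $a$. We keep a subset $A$ of at least $c\eta^{-d_1}/\log(1/\eta)$ points for which this maximum lies in one interval $[g,2g]$, where $g\ge c\eta^{\al_2}$.

The complement of $\Omega$ in the sphere is connected and contains $A$. By Beurling's projection theorem there is an absolute $c_0\in(0,1/2)$ such that $G\le g/2$ on $\cD(a,c_0\eta)$ for all $a\in A$. Put $\de=c_0\eta$. The maximum principle gives $h_A\ge c(G-g/2)$, so $h_A\ge cg$ at some point of each circle $|z-a|=2\eta$. By Harnack's inequality in $\de<|z-a|<5\eta$, we have $h_A\ge cg$ on $|z-a|=2\de$. For small $\eta$ the set $A$ is as required.

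\smallskip
{\bf Case II: $\al\le1$.} Choose $d<\beta<\al$ and $1<\al_1<\al/\beta$. For arbitrarily small $\de$, Case I gives a $(\de^\beta,\de^{\beta\al_1})$-accessible set with at least $\de^{-d}$ points. Apply Lemma \ref{comp}(i),(ii) with $A_a=\{0\}$ and $\de'=\de^{1-\beta}$. It shows that this set is $(\de,\de^\al)$-accessible when $\de$ is small.
\end{proof}

For the converse we pass to polynomial Julia sets. That these are extremal for the spectrum of harmonic measure was announced by Binder and Jones; see \cite{BS}. We prove the statement that we need.

\begin{lem}\label{few}
If $\al>0$ and $d>F(\al)$, then for all small $\de$ every $(\de,\de^\al)$-accessible set has at most $\de^{-d}$ points.
\end{lem}

\begin{proof}
Let $A$ be such a set, with $N\ge2$ points. The Green function of $\bigcup\cD(a,\de)$ is at least $\log2$ on $|z|=2$. By $(*)$ it is at least $\de^\al\log2$ on the circles $|z-a|=2\de$. Put $m=\lceil\de^{-\al}\log^2(1/\de)\rceil$. For small $\de$, Lemma \ref{runge}, rescaled by $1/\de$, gives a polynomial $P$ of degree at most $m$ with
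$$|P(z)-10(z-a)/\de|<1/10\qquad(a\in A,\ |z-a|\le\de/2).$$
By Rouch\'e's theorem, $P$ has inverse branches $\psi_a:D(0,4)\to D(a,\de/2)$. They satisfy $|\psi_a(w)-a-\de w/10|<\de/100$. By Cauchy's estimate, on $D(0,3)$ each $\psi_a$ multiplies distances by factors between $\de/12$ and $\de$. Also $\deg P\ge N\geq2$, so we can fix $R\ge2$ with $|P(z)|\ge|z|$ for $|z|\ge R$.

The iterate $P^{\circ k}$ has at most $km$ critical values. So some disk $D(w,2\e)\subset D(0,1)$ with $2\e=1/(km+1)$ contains none of them. Put
$$Q=R\,(P^{\circ k}-w)/\e .$$
The critical values of $Q$ have modulus at least $2R$, and $|Q(z)|\ge2|z|$ for $|z|\ge R$. Thus all critical points of $Q$ escape, and its Julia set lies in $D(0,R)$.

The $N^k$ maps $z\mapsto\psi_{a_1}\circ\dots\circ\psi_{a_k}(w+\e z/R)$ are inverse branches of $Q$. They send $\cD(0,R)$ onto disjoint compact subsets of $D(0,1)$, and they multiply distances by factors between $(\e/R)(\de/12)^k$ and $\de^k$. By \cite[Proposition 9.7]{Fa}, their attractor $X$ satisfies
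$$\dim_HX\ge\frac{k\log N}{k\log(12/\de)+\log(R/\e)} .$$
Let $\omega$ be the harmonic measure at infinity of the basin of infinity of $Q$. By Brolin's theorem \cite{Br}, an inverse branch of $Q$ divides the $\omega$-measure of a set by $\deg Q\le m^k$. So, for every $j$, each point of $X$ lies in a set of diameter at most $2R\de^{kj}$ and of measure at least $m^{-kj}$. Therefore $\dim_HX\le f_\omega^+(\log m/\log(1/\de))$. Apply (J) and let $k\to\infty$, noting that $\log(R/\e)=O(\log k)$. We obtain
$$\frac{\log N}{\log(12/\de)}\le F\Big(\frac{\log m}{\log(1/\de)}\Big).$$
The right-hand side tends to $F(\al)$ as $\de\to0$.
\end{proof}

Lemma \ref{corner} with $\ka=\e L$, together with Lemma \ref{few}, gives
\begin{equation}\label{Fbig}
F(C/\e)\ge2-\e\qquad(0<\e\le1).
\end{equation}
This also confirms that $B(t)>t-1$ for $0\le t<2$, since equality at such a $t$ would force $F\le t$. From the definitions of $F$ and $\sigma$ we now read off that, for $0<\rho\le2$,
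\begin{equation}\label{inv}
F(\al)<2-\rho\ \text{ if }\ \al<\sigma(\rho),\qquad F(\al)>2-\rho\ \text{ if }\ \al>\sigma(\rho).
\end{equation}

\section{Two covering lemmas}

In this section we fix $0<s\le2$ and $\al>0$ with $F(\al)>2-s$. It is essential that the radius $\tau$ below does not depend on the scale.

\begin{lem}\label{cover}
For every $C_0\ge1$ there are $q\in(0,1/2)$, $\tau\in(0,1/200)$ and $n_0\geq1$ with the following property. Let $n\ge n_0$, and let $\mu$ be a probability measure on a finite set $X\subset\cD(20,1/8)$ such that $\mu(D(z,t))\le C_0t^s$ for all $z$ and all $t\ge q^n$. Then there is a $(q^n,q^{n\al})$-accessible set $A$ such that, for every $b\in\cD(1,\tau)$, the set $bX-20$ meets at least $2^n$ of the disks $\cD(a,q^n/4)$, $a\in A$.
\end{lem}

\begin{proof}
Choose $\al'<\al$ and $d$ with $2-s<d<F(\al')$. By Lemma \ref{many}, take a $(\de,\de^{\al'})$-accessible set $A_*$ with at least $\de^{-d}$ points. Put $q=\de/8$ and $p=q^2\,\#A_*/16$. We take $\de$ so small that
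$$\de^{\al'}/5\ge q^\al\qquad\text{and}\qquad p\ge8q^s .$$
Choose $n_0\geq1$ such that $2^{n_0}\ge C_0$ and
\begin{equation}\label{n0}
9q^{-2k-2}\exp\big(-p4^k/(8C_0)\big)<1\qquad(k\ge n_0).
\end{equation}
Put $\tau=q^{n_0}/200$. Choose sets $\Gamma_k\subset\cD(1,\tau)$, with $\#\Gamma_k\le9q^{-2k}$, such that every point of $\cD(1,\tau)$ is within $q^k/200$ of $\Gamma_k$. For $k\le n_0$ we take $\Gamma_k=\{1\}$.

Starting from $A_0=\{0\}$, we define
$$A_{k+1}=\bigcup_{a\in A_k}\big(a+q^k(\xi_a+A_*/8)\big),\qquad\xi_a\in D(0,1/2).$$
By Lemma \ref{comp}, $A_k$ is $(q^k,q^{k\al})$-accessible for $k\ge1$, whatever the $\xi_a$ are. We shall choose them so that, for all $k\le n$,
\begin{equation}\label{ind}
\mu\{x:\dist(bx-20,A_k)\le q^k/8\}\ge(p/2)^k\qquad(b\in\Gamma_k).
\end{equation}

This is true for $k=0$. Suppose that it holds for some $k\le n$. For any $b\in\cD(1,\tau)$ consider the disjoint sets
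$$Y_a(b)=\{x\in X:|bx-20-a|\le q^k/4\},\qquad a\in A_k .$$
Replacing $b$ by a nearest point of $\Gamma_k$ moves $bx$ by at most $21q^k/200<q^k/8$. Also, $Y_a(b)$ lies in an open disk of radius $q^k$. Therefore
\begin{equation}\label{Y}
\sum_{a\in A_k}\mu(Y_a(b))\ge(p/2)^k\ge4^kq^{ks},\qquad\mu(Y_a(b))\le C_0q^{ks}.
\end{equation}
If $k=n$, then at least $4^n/C_0\ge2^n$ of the sets $Y_a(b)$ are non-empty, and $A=A_n$ proves the lemma.

If $k<n$, choose the $\xi_a$ independently and uniformly in $D(0,1/2)$. Fix $b\in\Gamma_{k+1}$. Let $W_a$ be the $\mu$-measure of the set of $x\in Y_a(b)$ for which $bx-20$ is within $q^{k+1}/8$ of $a+q^k(\xi_a+A_*/8)$. The $W_a$ are independent and take values in $[0,C_0q^{ks}]$. By Lemma \ref{comp}(iii), $W_a$ has mean $p\,\mu(Y_a(b))$. So their sum has mean at least $p(p/2)^k$, and we need it to be at least $(p/2)^{k+1}$.

For $k<n_0$ there is only one $b$ to consider, and some outcome is at least the mean. For $k\ge n_0$, Chernoff's inequality and \eqref{Y} show that the sum is less than half of its mean with probability at most $\exp(-p4^k/(8C_0))$. By \eqref{n0}, some outcome works for all $b\in\Gamma_{k+1}$. This gives \eqref{ind} for $k+1$.
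\end{proof}

The second lemma descends to disks of a fixed radius $R$, and it makes $b\La$ pass close to one of their centers. For $r,R\geq1$, call a finite set $Z$ an \emph{$(r,R,\ga)$-configuration} if the following hold:
\begin{itemize}
\item the disks $\cD(0,3r)$ and $\cD(z,3R)$, $z\in Z$, are disjoint and lie in $D(0,r^3)$;
\item the Green function of $\cD(0,r)\cup\bigcup_{z\in Z}\cD(z,R)$ is at least $\ga$ on the circles $\partial D(0,2r)$ and $\partial D(z,2R)$.
\end{itemize}

\begin{lem}\label{step}
For every $C_1\ge1$ there are $q\in(0,1/2)$, $\tau>0$ and $n_0$ with the following property. Let $n\ge n_0$ and $J\ge1$ be integers, and let $R\ge1$, $\ka\ge3$ and $r$ satisfy
\begin{equation}\label{hyp}
4^J\le r,\qquad rq^n\ge8Re^\ka,\qquad J2^ne^{-\ka}\ge C_2R^4\log r,
\end{equation}
where $C_2$ is an absolute constant. Suppose that $\La$ is $(s,C_1)$-spread at $(20\cdot4^{j-1}r,\,q^n)$ for $j=1,\dots,J$. Then there is an $(r,R,\ga)$-configuration $Z$, with
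\begin{equation}\label{gam}
\ga=q^{n\al}\exp\big(-CJ-C\ka^{-1}\log^2(4^Jrq^n)\big),
\end{equation}
such that $\dist(b\La,Z)\le1/R$ for every $b\in\cD(1,\tau)$.
\end{lem}

\begin{proof}
The $j$-th annulus is covered by an absolutely bounded number of disks $\cD(20w,|w|/8)$ with $4^{j-1}r\le|w|\le2\cdot4^{j-1}r$. One of them, say with $w=w_j$, has mass at least $c$. Restrict the measure to this disk, normalize it, and divide the variable by $w_j$. We get a measure on a set $X_j\subset\La/w_j$ to which Lemma \ref{cover} applies with $C_0=CC_1$. That lemma provides $q,\tau,n_0$ and sets $A_1,\dots,A_J$.

Put $\de_j=8R/(|w_j|q^n)$. By \eqref{hyp}, $\ka\le\log(1/\de_j)\le L:=\log(4^Jrq^n)$. Lemma \ref{corner} gives a $(\de_j,e^{-CL^2/\ka})$-accessible set $E_j$ with at least $ce^{-\ka}\de_j^{-2}$ points. Take independent points $\xi_{j,a}$, uniformly distributed in $D(0,1/2)$, and set
$$A_j'=\bigcup_{a\in A_j}\big(a+q^n(\xi_{j,a}+E_j/8)\big),\qquad Z=\bigcup_{j=1}^Jw_j(20+A_j').$$
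By Lemma \ref{comp}, $A_j'$ is $(R/|w_j|,\ q^{n\al}e^{-CL^2/\ka}/5)$-accessible.

\smallskip
{\bf Every outcome is a configuration.} We have $r\le|w_1|$, $|w_{j+1}|\ge2|w_j|$ and $|w_J|\le r^2$. So the disks $\cD(0,3r)$ and $\cD(20w_j,2|w_j|)$ are disjoint and lie in $D(0,r^3)$. The first condition follows.

Let $G_0$ be the Green function of $K_0=\cD(0,r)\cup\bigcup_j\cD(20w_j,|w_j|)$. Then $G_0\ge1$ on $|z|=100|w_J|$. Let $U$ be the complement of the union of the doubled open disks. For $z\in U$ we have $\dist(z,K_0)\ge|z|/22$, so $|\nabla\log G_0(z)|\le C/|z|$ by Harnack's inequality. Each point of $\partial U$ is joined to the circle $|z|=100|w_J|$ by a path in $U$ with $\int|dz|/|z|\le CJ$: follow a ray and go around the disks it meets. Hence $G_0\ge e^{-CJ}$ on $\partial U$. The Green function in the definition of a configuration dominates $G_0$. Applying $(*)$ to it in each disk $D(20w_j,2|w_j|)$ gives \eqref{gam}.

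\smallskip
{\bf Some outcome is close to all dilates.} Fix $b\in\cD(1,\tau)$. For at least $J2^n$ pairs $(j,a)$ there is $x\in X_j$ with $|bx-20-a|\le q^n/4$. The number $w_jx$ is a term of $\La$ of modulus at most $21r^2$. Apply Lemma \ref{comp}(iii) to $E_j$ with $\e=\de_j/(16R^2)$. It shows that, with probability at least $ce^{-\ka}R^{-4}$, the point $bw_jx$ is within $|w_j|q^n\e=1/(2R)$ of the part of $Z$ determined by $\xi_{j,a}$. These events are independent. If $C_2$ is large enough, the probability that none occurs is less than $r^{-6}$.

The disk $\cD(1,\tau)$ has a $1/(42Rr^2)$-net with at most $r^6$ points. So some outcome works for all $b$ in this net. Passing from a nearest point of the net to an arbitrary $b$ adds at most $1/(2R)$ to the distance.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}

\subsection{Non-existence}

As in \cite{CTV}, we test hypercyclicity on the identity function. Let $f$ be entire and put
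$$V=\{w\in\C:|f(z+w)-z|<1/4\ \text{ for }|z|\le2\}.$$
For $r\ge8$ let $V_r$ be a maximal $8$-separated subset of $V\cap D(0,r/2)$. If $w\in V$, the subharmonic function $\log(4|f|/5)$ is at most $0$ on $\cD(w,1)$ and at least $\log(7/5)>1/3$ on $\partial D(w,2)$. By the maximum principle, whenever $V_r\ne\emptyset$,
\begin{equation}\label{acc}
r^{-1}V_r\ \text{ is }\ \Big(\frac1r,\ \frac1{3\log M_f(2r)}\Big)\text{-accessible}.
\end{equation}

List $\La^*$ as $\zeta_1,\zeta_2,\dots$ in order of non-decreasing modulus. Fix an integer $k\ge1$ and put $r_i=8k|\zeta_i|$. Suppose that $|b|\le k$ and $f\in HC(\{T_{\la_nb}\})$. Then $\la_nb\in V$ for infinitely many $n$, so $\dist(\zeta_ib,V_{r_i})\le k+8$ for infinitely many $i$. For fixed $i$, the numbers $b$ satisfying this inequality form a set of area at most $\pi(k+8)^2\,\#V_{r_i}/|\zeta_i|^2$. By the Borel--Cantelli lemma, part (i) of either theorem follows once we show that
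\begin{equation}\label{BC}
\sum_i r_i^{-2}\,\#V_{r_i}<\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}(i)]
Write $\rho=\rho(\La)$, and take $\al$ strictly between the order of $f$ and $\sigma(\rho)$. By \eqref{inv} there is $d$ with $F(\al)<d<2-\rho$. By \eqref{acc} and Lemma \ref{few}, $\#V_r\le r^d$ for large $r$. Since $2-d>\rho$, the series $\sum|\zeta_i|^{d-2}$ converges. This proves \eqref{BC}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(i)]
Let $c'$ be the constant in the exponent in Lemma \ref{JM}, and take $c=c'/4$ in the theorem. Put $M=2c\log^2r/\log\nu(r)$. Since $\rho(\La)=0$, we have $M\ge\log r$ for large $r$. By \eqref{acc}, for large $r$ the set $r^{-1}V_r$ is empty or $(1/r,e^{-M})$-accessible. Lemma \ref{JM} gives $r^{-2}\,\#V_r\le C\nu(r)^{-2}$. Since $\nu(r_i)\ge i$, \eqref{BC} follows.
\end{proof}

\subsection{Existence}

Call a non-decreasing function $\psi\ge1$ \emph{admissible} for $\La$ if there is $\tau>0$ with the following property. For every $b_0\ne0$ and $R\ge1$, there are arbitrarily large $r$ and $(r,R,1/\psi(r))$-configurations $Z$ such that
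$$\dist(b\La,Z)\le1/R\qquad\text{for all }b\in\cD(b_0,\tau|b_0|).$$

\begin{lem}\label{build}
If $\psi_1\ge\psi_2\ge\cdots$ are admissible for $\La$, then some $f\in\cc(\La)$ satisfies $\log M_f(t)=O(\psi_k(2t)\log^3t)$ as $t\to\infty$, for every $k$.
\end{lem}

\begin{proof}
Let $(g_k)$ be a sequence of polynomials that is dense in $\ch(\C)$, and let $\tau_k$ correspond to $\psi_k$. Cover $\{1/k\le|b|\le k\}$ by finitely many disks $\cD(b_0,\tau_k|b_0|)$. List all the resulting pairs $(k,b_0)$ in one sequence, indexed by $i\geq1$, along which $k$ does not decrease. We construct polynomials $P_i$ and radii $r_i$, starting with $r_0=2$.

Let $(k,b_0)$ be the $i$-th pair. Choose $R\ge2k+2$ such that $|g_k(u+\zeta)-g_k(u)|\le1/k$ whenever $|u|\le k$ and $|\zeta|\le1/R$. Take a large $r_i\ge2r_{i-1}^3$ and a configuration $Z_i$ given by the admissibility of $\psi_k$. Define $\phi=0$ on $D(0,3r_i)$ and
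$$\phi(u)=g_k(u-z)-\sum_{l<i}P_l(u)\qquad(u\in D(z,3R),\ z\in Z_i).$$
Then $|\phi|$ is bounded by a power of $r_i$ whose exponent does not depend on $r_i$. Apply Lemma \ref{runge} with $m_i=\lceil\psi_k(r_i)\log^2r_i\rceil$. If $r_i$ is large enough, we obtain $P_i$ of degree at most $m_i$ such that $|P_i-\phi|\le2^{-i}$ on $\cD(0,r_i/2)$ and on all the disks $\cD(z,R/2)$, $z\in Z_i$.

The series $f=\sum P_i$ converges in $\ch(\C)$. Let $b$ belong to the $i$-th parameter disk. There are $n$ and $z\in Z_i$ with $|\la_nb-z|\le1/R$. For $l>i$ we have $|P_l|\le2^{-l}$ on $D(0,r_i^3)$. Since $i\ge k$, it follows that
$$|f(u+\la_nb)-g_k(u)|\le2^{1-k}+1/k\qquad(|u|\le k).$$
For every $b\ne0$ such an $n$ exists for all large $k$. Hence $f\in\cc(\La)$.

By the maximum principle, $|P_i(u)|\le2^{-i}\max(1,2|u|/r_i)^{m_i}$ for all $u$. Fix $k$ and let $|u|=t$ be large. The steps with first coordinate less than $k$ contribute a fixed polynomial to $f$. The other steps with $r_i\ge2t$ contribute at most $1$. In the remaining steps $m_i\le2\psi_k(2t)\log^2(2t)$ and $|P_i(u)|\le2^{-i}t^{m_i}$. This gives the growth estimate.
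\end{proof}

Note that $b_0\La$ is $(s,C_1)$-spread at $(|b_0|y,\e)$ exactly when $\La$ is $(s,C_1)$-spread at $(y,\e)$. So Lemma \ref{step} can be applied to all the sequences $b_0\La$ with the same $q$, $\tau$ and $n_0$.

\begin{proof}[Proof of Theorem \ref{A}(ii)]
Let $\al>\sigma(s(\La))$. By \eqref{inv} there is $s\in(0,s(\La))$ with $F(\al)>2-s$. Fix $C_1\geq1$ such that $\La$ is $(s,C_1)$-spread at $(y,1/y)$ for arbitrarily large $y$. Take $q,\tau,n_0$ from Lemma \ref{step}.

Fix $b_0\ne0$ and $R\ge1$. For $y$ as above put $r=|b_0|y/20$, $J=1$ and $\ka=3$. Let $n$ be the largest integer with $rq^n\ge\max(8Re^3,|b_0|)$. Then $q^n\ge1/y$, so $b_0\La$ is $(s,C_1)$-spread at $(20r,q^n)$. As $y\to\infty$, the number $rq^n$ stays between two positive constants, and $2^n$ grows like a positive power of $r$. So \eqref{hyp} holds for large $y$, and \eqref{gam} is at least $cr^{-\al}$ with $c>0$ independent of $r$.

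It follows that $r^{\al'}$ is admissible for every $\al'>\sigma(s(\La))$. Apply Lemma \ref{build} with $\psi_k(r)=r^{\sigma(s(\La))+1/k}$.
\end{proof}

We shall use the following observation twice.
\begin{itemize}
\item[$(**)$] Let $N\geq2$, and suppose that every closed interval of length $2y/N$ in $[y,2y]$ contains some $|\la_n|$. Pick one term of $\La$ in each of $\lfloor N/2\rfloor$ consecutive rings of width $2y/N$, and give these choices equal weights. The resulting probability measure gives mass at most $C(t+1/N)$ to every disk of radius $ty$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{B}(ii)]
Let $r$ be large and put $N=e^{\ka(r)/4}\le r^{1/4}$. Since $\log^2r/\ka(r)$ is non-decreasing, $\ka(\sqrt r)\ge\log N$. For $x\ge2\sqrt r$, consider the last index $l$ with $|\la_l|<x$. Then $|\la_l|\ge x/2\geq\sqrt r$, and so $x\le|\la_{l+1}|\le(1+1/N)x$. By $(**)$, $\La$ is $(1,C_1)$-spread at $(y,1/N)$ for all $y\ge2\sqrt r$, with an absolute $C_1$.

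Take $s=1$ and $\al=2$. This is allowed by \eqref{inv}, because $\sigma(1)=1$. The numbers $q,\tau,n_0$ of Lemma \ref{step} are now absolute, and so is $\eta=\log2/\log(1/q)\in(0,1)$. Fix $b_0\neq0$ and $R\geq1$. Let $n$ be the largest integer with $q^n\ge1/N$, so that $2^n\ge N^\eta/2$. We apply Lemma \ref{step} to $b_0\La$ with $J=\lfloor\frac12\log r\rfloor$ and with $\ka'=\frac\eta2\log N$ in place of $\ka$. We have
$$4^J\le r,\qquad rq^n\ge r^{3/4},\qquad e^{\ka'}\le r^{1/8},\qquad J2^ne^{-\ka'}\ge cN^{\eta/2}\log r .$$
Since $N\to\infty$, all the hypotheses hold for large $r$. Since $\ka(r)\le\log r$, the number \eqref{gam} is at least $\exp(-C\log^2r/\ka(r))$.

So $\psi(r)=\exp(C\log^2r/\ka(r))$, extended by a constant for small $r$, is admissible. Lemma \ref{build}, with $\psi_k=\psi$ for all $k$, gives the required function.
\end{proof}

\subsection{The examples}\label{ex}

Let $p\ge1$, $|\la_n|\asymp n^p$ and $|\la_{n+1}|-|\la_n|=O(n^{p-1})$. This covers $n^p$ and all polynomial sequences. Clearly $\rho(\La)\le1/p$. Observation $(**)$ applies with $N\asymp y^{1/p}$, and $t+y^{-1/p}\le2t^{1/p}$ for $1/y\le t\le1$. So $s(\La)=\rho(\La)=1/p$.

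For the primes, use the uniform measure on the primes in $[y,2y]$. By the inequalities of Chebyshev and Brun--Titchmarsh, a disk of radius $ty$, with $1/y\le t\le1$, has mass at most
$$Ct\log y/\log(2ty)\le Ct\log(2/t).$$
So $s(\La)=\rho(\La)=1$.

\begin{proof}[Proof of Corollary \ref{Cor}]
The least orders in (i) and (ii) are now given by Theorem \ref{A}. The bound $\sigma(1/p)\le Cp$ follows from \eqref{Fbig} and \eqref{inv}. For $p>1$ take $t=2-2/p$ in \eqref{sigma}. The numerator is $1/p$. By \cite[Theorem 1.1]{BIPS}, the denominator is less than $(1-t/2)^2=1/p^2$. Hence $\sigma(1/p)>p$.

For $\la_n=e^{n^\beta}$ we have $\log\nu(r)\sim\beta^{-1}\log\log r$, and $\la_{n+1}/\la_n\le1+n^{\beta-1}$ for large $n$. Part (iii) follows from Theorem \ref{B} with $\ka(r)=(\beta^{-1}-1)\log\log r$.
\end{proof}

\end{document}
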